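\documentclass[envcountsame,10pt]{llncs}

\usepackage{amsmath,amssymb,times}

\newcommand{\dom}{{\rm dom}}
\newcommand{\apex}{{\rm apex}}
\newcommand{\Cut}{{\rm Cut}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Equivalence of MSO Transducers\\ on Infinite Trees is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give an algorithm that tests whether two deterministic MSO
transducers, reading and producing finite or infinite trees,
yield isomorphic outputs on every input.
The output trees may be ranked, or unordered and finitely branching.
\end{abstract}

A transducer in monadic second-order logic (MSO) describes its output
by formulas that are evaluated in the input.
On finite strings, equivalence of deterministic MSO transducers
can be decided, by results of Gurari~\cite{gur82} and of
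Engelfriet and Hoogeboom~\cite{eh01}.
This has been extended along two lines.
One leads to finite trees: Engelfriet and Maneth~\cite{em05} settled
the case of ranked trees, and Boiret, Pi\'orkowski, and
Schmude~\cite{bps18} that of unordered trees.
The other leads to infinite strings: Alur, Filiot, and
Trivedi~\cite{aft12} settled the case where the output is a string,
and Alur, Durand-Gasselin, and Trivedi~\cite{adt13} the case where
it is a tree.
The two lines meet in transducers whose input is an infinite tree.
MSO is decidable on such inputs~\cite{rab69},
but to our knowledge the equivalence problem has remained open.
We prove that it is decidable, for ranked as well as for
finitely branching unordered output trees.
Among the consequences are decision procedures for transducers that
read arbitrary countable words, and for functionality of
nondeterministic transducers.

For finite ranked trees, a difference between two outputs is located
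by counting the nodes that precede it in pre-order~\cite{em05}.
In an infinite tree this count can be infinite.
Nor can equality be tested by comparing the outputs in the prefix
order, for that problem is undecidable (Proposition~\ref{pr_prefix}).
Our proof has two steps.
We first show that it suffices to consider inputs that consist of a
finite tree whose leaves carry regular trees from a fixed finite set.
We then show that, on all these inputs, the output is again a finite
tree with regular trees from a fixed finite set at its leaves.
Pruning the latter at the highest possible nodes is MSO definable and
loses no information, and it leaves us with two transducers on finite
trees.
The tools are Rabin's basis theorem~\cite{rab72} and the composition
method~\cite{she75}.
The finiteness argument in Lemma~\ref{lm_finite} is in the spirit of
the finitely many end types of Muller and Schupp~\cite{ms85}.
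For background on MSO and on MSO transducers see~\cite{tho97,cou94}.

{\bf Convention:}
Graphs and trees are finite or countably infinite unless stated
otherwise, and set variables range over arbitrary sets of nodes.

Graphs are directed, with node labels from a finite alphabet $\Delta$
and edge labels from a finite alphabet $\Gamma$.
We write $h\cong h'$ if $h$ and $h'$ are isomorphic.
A {\it tree\/} is a graph with a node, the root, from which each node
is reached by exactly one path, and in which each node has finitely
many children. No bound on the number of children is required.
Each node is an ancestor and a descendant of itself.
The subtree of $h$ at node $n$ is denoted $h/n$, and $h|_d$ is the
finite tree formed by the nodes of depth at most $d$.
A tree is {\it regular\/} if it has only finitely many
subtrees up to isomorphism; it is then given by a finite graph that
unfolds to it.

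A tree over a ranked alphabet is {\it ranked\/} if every node whose
label has rank $m$ has exactly $m$ outgoing edges, with labels
$1,\dots,m$.
All input trees are ranked trees over a ranked alphabet $\Sigma$.
We name their nodes by their addresses, so that node $v$ of $t/p$ is
node $pv$ of $t$.
The tree $t\setminus p$ arises from $t$ by replacing $t/p$ with a leaf
that has a new label $\Box$.

A {\it deterministic MSO transducer\/} $M$ consists of a finite set
$C$, a closed domain formula, node formulas $\psi_{c,\delta}(x)$,
and edge formulas $\chi_{c,c',\gamma}(x,y)$, for $c,c'\in C$,
$\delta\in\Delta$, and $\gamma\in\Gamma$.
The set $\dom(M)$ consists of the inputs $t$ that satisfy the domain
formula.
For such $t$, the graph $M(t)$ has a $\delta$-labeled node $(c,u)$
whenever $t\models\psi_{c,\delta}(u)$, and a $\gamma$-labeled edge from
$(c,u)$ to $(c',u')$ whenever $t\models\chi_{c,c',\gamma}(u,u')$.
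As usual we may assume that the node formulas of each $c$ exclude each
other, and that edge formulas hold only between output nodes.
The input node $u$ is the {\it origin\/} of $(c,u)$.
We call $M$ a {\it tree transducer\/} if its inputs are ranked trees
and its outputs are trees.
Two transducers $M_1,M_2$ are {\it equivalent\/} if
$\dom(M_1)=\dom(M_2)$ and $M_1(t)\cong M_2(t)$ for all $t$ in this set.

By substituting the formulas of $M$, every MSO statement about output
nodes and their origins is effectively turned into an MSO formula
about the input.
Consequently, from transducers $M$ and $M'$ one can construct a
transducer $M;M'$ that applies first $M$ and then $M'$~\cite{cou94}.
This substitution does not require the graphs to be finite.

We rely on three known results. The first is the finite case of our
theorem.

\begin{proposition}[\cite{em05,bps18}]\label{pr_fin}
Equivalence is decidable for deterministic MSO tree transducers whose
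inputs and outputs are finite.
\end{proposition}

For ranked outputs this is the main theorem of~\cite{em05}, applied to
the set of all finite input trees.
The general case is the decidability of equivalence for MSO
transformations of finite unordered forests~\cite{bps18}. To apply it,
move the label of each edge into the label of its target, both in the
input and in the output.

\begin{proposition}[\cite{rab69,rab72}, see also~\cite{tho97}]
\label{pr_rabin}
On ranked trees, MSO formulas can be effectively translated into
nondeterministic parity tree automata. It is decidable whether such an
automaton accepts a given regular tree.
Satisfiability of MSO formulas is decidable, and for each satisfiable
closed formula one can compute a regular tree that satisfies it.
\end{proposition}

For a ranked tree $t$ and a tuple $\bar u$ of nodes, the
{\it $k$-type\/} of $(t,\bar u)$ is the set of MSO formulas of
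quantifier depth at most $k$ that hold for $\bar u$ in $t$.
Here equality and ``$x$ is the root'' count as atomic formulas.
For fixed $k$ and fixed length of $\bar u$ there are finitely many
$k$-types, and one can compute a finite list of formulas that define
them.
The third result is the composition theorem, of which we need two
instances. They follow by combining Ehrenfeucht--Fra\"{\i}ss\'e
strategies for the pieces of a tree.

\begin{proposition}[cf.~\cite{she75}]\label{pr_comp}
Let $t$ be a ranked tree.
\begin{enumerate}
\item[(a)]
If disjoint subtrees of $t$ are replaced by trees of the same $k$-types,
and the nodes $\bar u$ are outside these subtrees, then the $k$-type of
$(t,\bar u)$ does not change.
\item[(b)]
Let $p$ be a node of $t$, let $\bar u$ be nodes of $t$ that are not
descendants of $p$, and let $\bar v$ be nodes of $t/p$.
The $k$-type of $(t,\bar u,p,p\bar v)$ depends only on the
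$k$-types of $(t\setminus p,\bar u)$ and $(t/p,\bar v)$.
\end{enumerate}
\end{proposition}

Let $\cR$ be a finite set of regular trees over $\Sigma$.
An {\it $\cR$-term\/} is a finite ranked tree $s$ over $\Sigma\cup\cR$,
where the members of $\cR$ serve as new symbols of rank $0$.
It denotes the regular tree $\widehat s$ over $\Sigma$ obtained by
substituting the tree $r$ for each leaf with label $r\in\cR$.
Note that every node of $s$ is a node of $\widehat s$.

\begin{lemma}\label{lm_translate}
Given $\cR$ and an MSO formula $\varphi(\bar x)$ over $\Sigma$, with
free node variables $\bar x$, one can construct an MSO formula
$\varphi^*(\bar x)$ such that for all $\cR$-terms $s$ and nodes
$\bar u$ of $s$,
\[
s\models\varphi^*(\bar u)\quad\text{iff}\quad
\widehat s\models\varphi(\bar u).
\]
\end{lemma}
\begin{proof}
Let $A$ be a parity automaton for $\varphi$. It reads trees in which the
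values of $\bar x$ are marked.
For $r\in\cR$ and a set $J$ of marks, let $A(r,J)$ be the set of
states from which $A$ accepts the tree $r$ with the marks $J$ at the
root and no other marks.
This set is computable by Proposition~\ref{pr_rabin}.
Let $A^*$ be the automaton on finite trees that has the initial states
of $A$, uses the transitions of $A$ at nodes labeled in $\Sigma$, and
permits exactly the states in $A(r,J)$ at a leaf with label $r$ and
marks $J$.
Every infinite path of $\widehat s$ ends up in one of the substituted
trees, and a parity condition ignores finite prefixes.
So $A^*$ accepts the marked term $s$ iff $A$ accepts the marked tree
$\widehat s$.
Let $\varphi^*$ state that $A^*$ has an accepting run.
\qed
\end{proof}

The next lemma is the first step of the proof.

\begin{lemma}\label{lm_test}
Let $M_1,M_2$ be deterministic MSO tree transducers with the same
domain $D$.
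One can compute a finite set $\cR$ of regular trees, closed under
subtrees, such that $M_1$ and $M_2$ are equivalent iff
$M_1(\widehat s)\cong M_2(\widehat s)$ for all $\cR$-terms $s$ with
$\widehat s\in D$.
\end{lemma}
\begin{proof}
For each of the two transducers and each of its copy names $c$, write
formulas $\rho_c(x)$ and $\theta_c(x,z)$ over $\Sigma$ that express
\[
\begin{array}{lcl}
\rho_c(x)&:&(c,x)\text{ is the root of the output,}\\
\theta_c(x,z)&:&(c,x)\text{ has a child whose origin is a proper
descendant of }z.
\end{array}
\]
Let $k$ bound the quantifier depth of these formulas and of all
formulas of $M_1$ and $M_2$.
By Proposition~\ref{pr_rabin} we can compute a regular tree of each
$k$-type that occurs among the trees over $\Sigma$.
Let $\cR$ consist of all subtrees of these trees.

Only the ``if'' direction needs proof.
Suppose that $t\in D$ and $M_1(t)\not\cong M_2(t)$.
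Then there is a $d$ with
\[
M_1(t)|_d\not\cong M_2(t)|_d.
\]
Indeed, otherwise the isomorphisms between these finite trees, for all
$d$ and ordered by restriction, would form an infinite, finitely
branching tree. An infinite path in it, which exists by K\H{o}nig's
lemma, would give an isomorphism from $M_1(t)$ to $M_2(t)$.

Choose $e$ such that all nodes of $M_1(t)|_d$ and $M_2(t)|_d$ have an
origin of depth at most $e$.
Replace each subtree of $t$ at depth $e+1$ by a member of $\cR$ of the
same $k$-type. The result is $\widehat s$ for an $\cR$-term $s$.
By Proposition~\ref{pr_comp}(a) we have $\widehat s\in D$.
For the same reason $M_i(t)$ and $M_i(\widehat s)$, where
$i\in\{1,2\}$, have the same nodes with origin of depth at most $e$,
the same labels on them, the same edges between them, and the same
root.

Let $(c,u)$ be a node of depth less than $d$ in $M_i(t)$.
By the choice of $e$, the formula $\theta_c(u,z)$ is false in $t$ for
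every node $z$ of depth $e$.
By Proposition~\ref{pr_comp}(a) the same holds in $\widehat s$.
Hence $(c,u)$ has the same children in $M_i(\widehat s)$ as in
$M_i(t)$.
Induction on the depth gives $M_i(\widehat s)|_d=M_i(t)|_d$, and so
$M_1(\widehat s)\not\cong M_2(\widehat s)$.
\qed
\end{proof}

We turn to the shape of the outputs.
Let $M$ be a deterministic MSO tree transducer, let $t\in\dom(M)$, and
let $p$ be a node of $t$.
A node of $M(t)$ {\it lies below\/} $p$ if its origin is a descendant of
$p$.
It is {\it confined to\/} $p$ if all its descendants in $M(t)$ lie
below~$p$.

\begin{lemma}\label{lm_exit}
Only finitely many nodes of $M(t)$ lie below $p$ without being confined
to $p$.
\end{lemma}
\begin{proof}
Call an output node an {\it exit\/} if it lies below $p$ and has a child
that does not.
Let $k$ bound the quantifier depth of the edge formulas of $M$.
Consider exits $(c,pv)$ and $(c,pv')$ such that $(t/p,v)$ and
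$(t/p,v')$ have the same $k$-type.
Let $(c',u)$ be a child of $(c,pv)$ that does not lie below $p$, say
$t\models\chi_{c,c',\gamma}(pv,u)$.
By Proposition~\ref{pr_comp}(b), also
$t\models\chi_{c,c',\gamma}(pv',u)$.
Since $(c',u)$ has only one parent, $v=v'$.
Thus there are finitely many exits.
A node that lies below $p$ and is not confined to $p$ is an ancestor of
an exit, and each exit has finitely many ancestors.
\qed
\end{proof}

An output node $n$ is confined to the root of $t$, and it can only be
confined to ancestors of its origin.
So there is a deepest input node to which $n$ is confined. We denote it
by $\apex(n)$.
The point of the following lemma is that $\cK$ does not depend on $s$.
We do not need to compute $\cK$.

\begin{lemma}\label{lm_finite}
Let $M$ be a deterministic MSO tree transducer and let $\cR$ be a finite
set of regular trees, closed under subtrees.
There is a finite set $\cK$ of isomorphism classes of trees, closed
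under subtrees, with the following property.
For every $\cR$-term $s$ with $\widehat s\in\dom(M)$, the class of
$M(\widehat s)/n$ is in $\cK$ for all but finitely many nodes $n$.
\end{lemma}
\begin{proof}
For $t\in\dom(M)$ and a node $p$ of $t$, let $Z(t,p)$ be the set of
nodes $n$ of $M(t)$ with $\apex(n)=p$, and let $\cK(t,p)$ be the set of
isomorphism classes of the trees $M(t)/n$ with $n\in Z(t,p)$.
A node in $Z(t,p)$ either has origin $p$, or lies below a child of $p$
without being confined to that child.
By Lemma~\ref{lm_exit}, both $Z(t,p)$ and $\cK(t,p)$ are finite.

Let $k$ bound the quantifier depth of the formulas of $M$ and of
formulas that express $\apex((c,x))=z$, for $c\in C$.
By Proposition~\ref{pr_comp}(b), the tree $t/p$ and the $k$-type of
$t\setminus p$ determine for which $c$ and $v$ the pair $(c,pv)$ is an
output node, the labels of these nodes, the edges between them, and
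which of them are in $Z(t,p)$.
All descendants of a node in $Z(t,p)$ lie below $p$.
Hence $t/p$ and the $k$-type of $t\setminus p$ determine $\cK(t,p)$.
It follows that
\[
\cK=\bigcup\{\cK(t,p)\mid t\in\dom(M),\ p\text{ a node of }t,\
t/p\in\cR\}
\]
is a union of finitely many finite sets.

If $n'$ is a descendant of $n\in Z(t,p)$, then $n'$ is confined to $p$,
and so $\apex(n')$ is a descendant of $p$.
As $\cR$ is closed under subtrees, so is $\cK$.
Finally, let $t=\widehat s$. A node $p$ with $t/p\notin\cR$ is a node
of the finite tree $s$.
Thus the class of $M(t)/n$ is in $\cK$ unless $n$ belongs to one of the
finitely many finite sets $Z(t,p)$ with $p$ a node of $s$.
\qed
\end{proof}

Such sets $\cK$ have finite descriptions.
A {\it system\/} is a finite, linearly ordered set $Q$ of new symbols,
where each $q\in Q$ comes with a label $\delta_q\in\Delta$ and a finite
multiset $m_q$ of pairs from $\Gamma\times Q$.
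It defines, up to isomorphism, a regular tree $h_q$ for each $q\in Q$.
The root of $h_q$ has label $\delta_q$, and for each occurrence of a
pair $(\gamma,q')$ in $m_q$ it has one $\gamma$-labeled edge to a copy
of $h_{q'}$.
Every finite set of isomorphism classes that is closed under subtrees
is defined by a system, with one symbol per class.

A node $n$ of a tree $h$ is a {\it $Q$-node\/} if $h/n\cong h_q$ for
some $q\in Q$.
The tree $\Cut_Q(h)$ is obtained by deleting all proper descendants of
$Q$-nodes, and relabeling each remaining $Q$-node $n$ by the least $q$
with $h/n\cong h_q$.
If $h$ is ranked, then so is $\Cut_Q(h)$, where the symbols of $Q$ have
rank $0$.

\begin{lemma}\label{lm_cut}
Given a system $Q$, one can construct a deterministic MSO transducer
that maps each tree $h$ over $\Delta$ and $\Gamma$ to $\Cut_Q(h)$.
Moreover, $h\cong h'$ iff $\Cut_Q(h)\cong\Cut_Q(h')$.
\end{lemma}
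\begin{proof}
We have $h/n\cong h_q$ iff the descendants of $n$ can be partitioned
into sets $X_{q'}$, $q'\in Q$, such that $n\in X_q$ and every node in
$X_{q'}$
\begin{itemize}
\item has label $\delta_{q'}$, and
\item for each $(\gamma,q'')\in\Gamma\times Q$, has as many
$\gamma$-labeled edges into $X_{q''}$ as there are occurrences of
$(\gamma,q'')$ in $m_{q'}$.
\end{itemize}
In fact, an isomorphism transports the obvious partition of $h_q$ to
$h/n$, and from a partition an isomorphism is built level by level.
The numbers involved are constants, so this is an MSO property of $n$.
The node and edge formulas of $\Cut_Q$ are immediate from it.

The definition of $\Cut_Q$ is invariant under isomorphism.
Conversely, substituting $h_q$ for each leaf of $\Cut_Q(h)$ with label
$q$ gives back a tree isomorphic to $h$.
\qed
\end{proof}

\begin{theorem}\label{th_main}
Equivalence of deterministic MSO tree transducers on finite and
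infinite trees is decidable.
If two such transducers are not equivalent, then they differ on a
regular input tree, which can be computed.
\end{theorem}
\begin{proof}
Let $M_1,M_2$ be given, without loss of generality with the same output
alphabets.
By Proposition~\ref{pr_rabin} we can decide whether their domains are
equal, and compute a regular tree in the symmetric difference if they
are not.
Assume from now on that both have domain $D$, and compute $\cR$ by
Lemma~\ref{lm_test}.

Call a system $Q$ {\it adequate\/} if $\Cut_Q(M_i(\widehat s))$ is
finite for both $i\in\{1,2\}$ and all $\cR$-terms $s$ with
$\widehat s\in D$.
An adequate system exists.
To see this, let $\cK_1$ and $\cK_2$ be the sets that
Lemma~\ref{lm_finite} provides for $M_1$ and $M_2$, and let $Q$ define
$\cK_1\cup\cK_2$.
All but finitely many nodes of $M_i(\widehat s)$ are $Q$-nodes.
So $\Cut_Q(M_i(\widehat s))$ has finitely many inner nodes, each with
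finitely many children.

Adequacy is decidable.
By Lemma~\ref{lm_cut} there is a closed formula $\varphi$ over $\Sigma$
stating that the input $t$ is in $D$ and that $\Cut_Q(M_1(t))$ or
$\Cut_Q(M_2(t))$ has an infinite path.
By K\H{o}nig's lemma and Lemma~\ref{lm_translate}, $Q$ is adequate iff
no finite tree over $\Sigma\cup\cR$ satisfies $\varphi^*$.
We therefore find an adequate $Q$ by enumerating all systems.
Let $N_i=M_i;\Cut_Q$.

Call an $\cR$-term $s$ {\it good\/} if $\widehat s\in D$ and the origin
of every node of $N_1(\widehat s)$ and of $N_2(\widehat s)$ is a node of
$s$.
Let $\varphi_D$ define $D$, and let $\eta(z)$ express that no output
node of $N_1$ or $N_2$ has a proper descendant of $z$ as its origin.
Then $s$ is good iff $s\models\varphi_D^*$ and $s\models\eta^*(z)$ for
all leaves $z$ with a label in $\cR$.
So goodness is MSO definable.

Every tree $\widehat s\in D$ is denoted by a good term.
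Indeed, $N_1(\widehat s)$ and $N_2(\widehat s)$ are finite, so some
number $e$ exceeds the height of $s$ and the depths of all their
origins.
Take $\widehat s|_e$ and relabel each node $p$ of depth $e$ by
$\widehat s/p$, which is in $\cR$ because $\cR$ is closed under
subtrees.
This term is good and denotes $\widehat s$.

Now let $F_i$ be the transducer on finite trees over $\Sigma\cup\cR$
whose domain is the set of good terms, and whose node and edge formulas
are the translations, by Lemma~\ref{lm_translate}, of those of $N_i$.
For good $s$ we have
\[
F_i(s)=N_i(\widehat s)=\Cut_Q(M_i(\widehat s)).
\]
Using Lemma~\ref{lm_test} and the previous paragraph for the first step,
and Lemma~\ref{lm_cut} for the second, we obtain
\[
\begin{array}{ll}
&M_1\text{ and }M_2\text{ are equivalent}\\
\text{iff}\quad&M_1(\widehat s)\cong M_2(\widehat s)
\text{ for all good terms }s\\
\text{iff}&F_1\text{ and }F_2\text{ are equivalent.}
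\end{array}
\]
The last statement is decidable by Proposition~\ref{pr_fin}.
If it fails, a search through the good terms finds an $s$ with
$F_1(s)\not\cong F_2(s)$, and $\widehat s$ is a regular tree on which
$M_1$ and $M_2$ differ.
\qed
\end{proof}

\subsubsection*{Other Inputs and Outputs}

When the outputs of $M_1$ and $M_2$ are ranked, so are those of $F_1$
and $F_2$, and only the ranked case~\cite{em05} of
Proposition~\ref{pr_fin} is used.
An infinite string is a ranked tree with symbols of rank $1$.
So the decidability of equivalence for MSO transducers from infinite
strings to strings~\cite{aft12} and to ranked trees~\cite{adt13} is
contained in Theorem~\ref{th_main}.
The theorem also applies to ordered output trees in which the children
of each node form a finite sequence or a sequence of type $\omega$,
because their first-child next-sibling encoding is MSO definable and
injective up to isomorphism.

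The inputs need not be trees.
Let $G$ be a deterministic MSO transducer from ranked trees to graphs.
Two graph-to-tree transducers $M_1,M_2$ agree on the range of $G$ iff
$G;M_1$ and $G;M_2$ are equivalent.

\begin{corollary}\label{cor_graphs}
Given $G$ as above, it is decidable whether two deterministic MSO
graph-to-tree transducers are equivalent on the range of $G$.
\end{corollary}

For example, a {\it countable word\/} is a nonempty countable linear
order whose elements are labeled by letters of a finite alphabet.
Every countable linear order embeds into the in-order of the full
binary tree.
So the countable words are the range of a transducer that reads a
labeled full binary tree, deletes the nodes that carry a blank, and
orders the others by the in-order.

\begin{corollary}
Equivalence is decidable for deterministic MSO transducers from
countable words to trees.
\end{corollary}

In a {\it nondeterministic\/} MSO transducer all formulas may contain
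free set variables, the parameters, and each valuation of the
parameters that satisfies the domain formula gives an output.
The transducer is {\it functional\/} if all outputs for the same input
are isomorphic.

\begin{corollary}
It is decidable whether a nondeterministic MSO tree transducer on finite
and infinite trees is functional, and whether two functional ones are
equivalent.
\end{corollary}
\begin{proof}
Let $M_1,M_2$ have disjoint parameters.
Record the values of all parameters in the input labels, and take the
conjunction of the two domain formulas.
This gives two deterministic transducers, which are equivalent iff, on
each input, every output of $M_1$ is isomorphic to every output of
$M_2$.
For two copies of one transducer, this is functionality.
For two functional transducers it is equivalence, provided their domains
are equal, and that is decidable by Proposition~\ref{pr_rabin}.
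\qed
\end{proof}

A ranked tree $h$ is a {\it prefix\/} of $h'$ if it is obtained from
$h'$ by replacing some subtrees with a leaf $\bot$.
Theorem~\ref{th_main} does not extend from equality to this order.

\begin{proposition}\label{pr_prefix}
For deterministic MSO tree transducers $M_1,M_2$ with ranked outputs
and the same domain $D$, it is undecidable whether $M_1(t)$ is a prefix
of $M_2(t)$ for all $t\in D$.
\end{proposition}
\begin{proof}
Let $\alpha,\beta:A^*\to\{1,2\}^*$ be an instance of Post's
correspondence problem, and let $B$ be the full binary tree over one
new symbol.
Encode $w=a_1\cdots a_n\in A^+$ as
$t_w=a_1(B,a_2(B,\dots a_n(B,\#(B))\dots))$.
These trees form an MSO definable set $D$.

Let $f$ have rank $3$, and let $v\in\{1,2\}^*$.
In the finite tree $P_v$, the prefixes of $v$ have label $f$, the node
$v3$ is a leaf with label $0$, and all other children of $f$-labeled
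nodes are leaves with label $\bot$.
In the infinite tree $H_v$, each $u\in\{1,2\}^*$ has label $f$, and
$u3$ is a leaf with label $1$ if $u=v$ and label $0$ otherwise.
Then $P_u$ is a prefix of $H_v$ iff $u\neq v$.

The maps $M_1(t_w)=P_{\alpha(w)}$ and $M_2(t_w)=H_{\beta(w)}$ are MSO
definable.
The part of the main path that spells $\alpha(a_i)$ or $\beta(a_i)$ is
made of boundedly many copies of the node $a_i$, and the trees that
hang from it are made of boundedly many copies of that node and of its
subtree $B$.
The subtree at the end of the path is made in the same way from
$\#(B)$.
Hence the prefix relation holds on all of $D$ iff the instance has no
solution.
\qed
\end{proof}

The proof of Theorem~\ref{th_main} uses finite branching for K\H{o}nig's
lemma and for the finiteness of the pruned trees, and it uses
uniqueness of parents in Lemma~\ref{lm_exit}.
It therefore does not cover unordered outputs with infinite branching,
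arbitrary countable words as outputs, or output graphs with shared
nodes that are compared after unfolding.

\begin{thebibliography}{ADT13}

\bibitem[ADT13]{adt13}
R.~Alur, A.~Durand-Gasselin, and A.~Trivedi.
From monadic second-order definable string transformations to
transducers.
In {\it Proc.\ LICS}, 2013.

\bibitem[AFT12]{aft12}
R.~Alur, E.~Filiot, and A.~Trivedi.
Regular transformations of infinite strings.
In {\it Proc.\ LICS}, 2012.

\bibitem[BPS18]{bps18}
A.~Boiret, R.~Pi\'orkowski, and J.~Schmude.
Reducing transducer equivalence to register automata problems solved by
``Hilbert method''.
In {\it Proc.\ FSTTCS}, 2018.

\bibitem[Cou94]{cou94}
B.~Courcelle.
Monadic second-order definable graph transductions: a survey.
{\it Theoret.\ Comput.\ Sci.}, 126:53--75, 1994.

\bibitem[EH01]{eh01}
J.~Engelfriet and H.~J.~Hoogeboom.
MSO definable string transductions and two-way finite-state
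transducers.
{\it ACM Trans.\ Comput.\ Logic}, 2:216--254, 2001.

\bibitem[EM05]{em05}
J.~Engelfriet and S.~Maneth.
The equivalence problem for deterministic MSO tree transducers is
decidable.
In {\it Proc.\ FSTTCS}, LNCS 3821, pages 495--504, 2005.
arXiv:cs/0506014.

\bibitem[Gur82]{gur82}
E.~M.~Gurari.
The equivalence problem for deterministic two-way sequential
transducers is decidable.
{\it SIAM J.\ Comput.}, 11:448--452, 1982.

\bibitem[MS85]{ms85}
D.~E.~Muller and P.~E.~Schupp.
The theory of ends, pushdown automata, and second-order logic.
{\it Theoret.\ Comput.\ Sci.}, 37:51--75, 1985.

\bibitem[Rab69]{rab69}
M.~O.~Rabin.
Decidability of second-order theories and automata on infinite trees.
{\it Trans.\ Amer.\ Math.\ Soc.}, 141:1--35, 1969.

\bibitem[Rab72]{rab72}
M.~O.~Rabin.
{\it Automata on Infinite Objects and Church's Problem}.
Amer.\ Math.\ Soc., 1972.

\bibitem[She75]{she75}
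S.~Shelah.
The monadic theory of order.
{\it Ann.\ of Math.}, 102:379--419, 1975.

\bibitem[Tho97]{tho97}
W.~Thomas.
Languages, automata, and logic.
In {\it Handbook of Formal Languages}, volume~3, pages 389--455.
Springer, 1997.

\end{thebibliography}

\end{document}
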